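\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbf{L}}

\title[Adjoint syzygies and basepoint free divisors]{On adjoint syzygies for ample and basepoint free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an ample and basepoint free divisor on a smooth projective $n$-fold $X$. Bangere and Lacini state that $K_X+mA$ has property $N_p$ once $m\geqslant n+1+p$. We give short proofs of this bound when $|A|$ separates tangent vectors, when $K_X$ is a multiple of $A$, and for a class of covers that includes all simply branched covers of the plane. We do not obtain the statement in full generality. The step we lack is not justified in the arXiv version of their paper, and we show that it fails, for every $m$, on threefolds with canonical hypersurface singularities.
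\end{abstract}

\maketitle

\section{Introduction}

The more positive an embedding is, the simpler its equations and their syzygies should be. Green \cite{green} made this precise for curves: in genus $g$, a line bundle of degree at least $2g+1+p$ has the following property.

\begin{definition}
Let $L$ be a globally generated line bundle on $X$, and let $E_\bullet$ be the minimal free resolution of $\bigoplus_{k\geqslant 0}H^0(X,L^k)$ over $S=\operatorname{Sym}H^0(X,L)$. We say that $L$ has property $N_p$ if $E_0=S$ and $E_i$ is generated in degree $i+1$ for $1\leqslant i\leqslant p$.
\end{definition}

In higher dimension one looks at adjoint bundles $K_X+mA$. Mukai's conjecture, in which $A$ is merely ample, was recently disproved by Caucci and Park \cite{CP}. For very ample $A$, Ein and Lazarsfeld \cite{EL} proved $N_p$ for $m\geqslant n+1+p$, and asked about basepoint free $A$. The main theorem of Bangere and Lacini \cite[Theorem 1.2]{BL} is the following assertion.

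\begin{quote}
$(\star)$ If $X$ is smooth and projective of dimension $n$, and $A$ is ample and basepoint free, then $K_X+mA$ has property $N_p$ for all $m\geqslant n+1+p$.
\end{quote}

Our aim was a simpler proof of $(\star)$. \emph{We fall short of this aim: we prove $(\star)$ only under an additional hypothesis.}

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, with an ample and basepoint free divisor $A$. Assume one of the following.
\begin{enumerate}
\item The morphism defined by $|A|$ is unramified.
\item A subsystem of $|A|$ defines a simply branched cover $X\to\PP^n$ whose Galois closure has rational singularities outside a finite set. (The last condition is automatic for $n\leqslant 2$.)
\item $K_X$ is linearly equivalent to a multiple of $A$.
\end{enumerate}
Then $K_X+mA$ has property $N_p$ for all $m\geqslant n+1+p$.
\end{theorem}

Case (1) includes very ample $A$. Its proof is that of \cite{EL}, recast in terms of regularity, together with the observation that injectivity is not needed. Case (3) is essentially known, see \cite{GP,HSS}. For (2) and (3) we follow \cite{BL} in projecting to $\PP^n$. We then push everything forward, so that their resolutions of diagonals on the products $X^r$ are replaced by one exact sequence. The use of regularity for covers of $\PP^n$ goes back to Lazarsfeld \cite{barth}, and the bundles we meet are close relatives of those of Casnati and Ekedahl \cite{CE}. We do not treat the Koszul property.

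\medskip

The step we lack in general is the extension of sections from the diagonal to $X\times_{\PP^n}X$, which is \cite[Lemma 5.10]{BL}. It is equivalent to the case $p=0$ of $(\star)$. The argument given for it in the arXiv version rests on an isomorphism that does not hold along the ramification divisor (Remark \ref{gap}). All our references to \cite{BL} are to that version; we have not seen the journal text. The next result shows that the step is not formal.

\begin{theorem}\label{example}
For every $m\geqslant 4$ there is a normal projective threefold $X$, whose only singularities are of the form $\{xy=z^\ell\}\times\mathbb{A}^1$, and an ample and basepoint free Cartier divisor $A$ on $X$, such that $K_X+mA$ does not have property $N_0$.
\end{theorem}

These threefolds are Gorenstein with rational singularities. Kodaira vanishing, finite flat projection to $\PP^3$, Galois closures, traces and duality are all available on them. A proof of $(\star)$ must therefore use smoothness in some further way. We know no smooth counterexample, and we end with a question which, by Proposition \ref{improve}, is equivalent to $(\star)$ for $p=0$.

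\begin{question}
Is there an integer $m_0\geqslant n+1$, depending only on $n$, such that $K_X+m_0A$ has property $N_0$ for every ample and basepoint free divisor $A$ on a smooth projective $n$-fold $X$?
\end{question}

\section{Notation and conventions}

The ground field is $\mathbb{C}$. Until Subsection \ref{examples}, $X$ is a smooth projective variety of dimension $n\geqslant1$, $A$ is ample and basepoint free, and $L_m=\cO_X(K_X+mA)$. We do not distinguish between a divisor and its line bundle. Complexes are bounded with coherent cohomology, their tensor products are derived, and $H^i$ denotes hypercohomology. For a globally generated sheaf $F$ we put
\[
M_F=\ker\big(H^0(F)\otimes\cO\to F\big).
\]
A finite cover $X\to\PP^n$ of degree $d$ is \emph{simply branched} if the general point of each component of the branch divisor has $d-1$ preimages. Its \emph{Galois closure} is the normalization of $\PP^n$ in the Galois closure of the extension of function fields.

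\section{Preliminaries}

The material in this section is standard.

\subsection{Kernel bundles.}

\begin{lemma}\label{criterion}
A globally generated line bundle $L$ has property $N_p$ if $H^1(X,\wedge^qM_L\otimes L^k)=0$ for $1\leqslant q\leqslant p+1$ and $k\geqslant1$.
\end{lemma}
\begin{proof}
Property $N_p$ is the vanishing of the Koszul groups $K_{q-1,k+1}(X,L)$ in this range. Such a group is the cokernel of
\[
\wedge^qH^0(L)\otimes H^0(L^k)\to H^0(\wedge^{q-1}M_L\otimes L^{k+1}).
\]
It injects into $H^1(\wedge^qM_L\otimes L^k)$, by the exact sequence
\[
0\to\wedge^qM_L\to\wedge^qH^0(L)\otimes\cO_X\to\wedge^{q-1}M_L\otimes L\to0.\qedhere
\]
\end{proof}

\subsection{Regularity.}
Call a complex $G$ on $\PP^r$ \emph{$b$-regular} if
\[
H^i(G(j))=0\quad\text{whenever } i\geqslant1 \text{ and } i+j\geqslant b.
\]
By Mumford's theorem \cite[Section 1.8]{PAG}, for a sheaf it is enough to check this when $i+j=b$, and a $0$-regular sheaf is globally generated.

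\begin{lemma}\label{tensor}
Let $F$ be a coherent sheaf and $G$ a complex on $\PP^r$.
\begin{enumerate}
\item If $F$ is $0$-regular, then $M_F$ is $1$-regular.
\item If $F$ is $a$-regular and $G$ is $b$-regular, then $F\otimes G$ is $(a+b)$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H^1(M_F)=0$ by construction. For $i\geqslant2$, the group $H^i(M_F(1-i))$ lies between $H^{i-1}(F(1-i))=0$ and $H^0(F)\otimes H^i(\cO(1-i))=0$. This proves (1).

By (1), an $a$-regular sheaf $F$ is a quotient of a sum of copies of $\cO(-a)$, with $(a+1)$-regular kernel $F'$. For $i\geqslant1$ and $i+j\geqslant a+b$, it follows that $H^i(F\otimes G(j))$ injects into $H^{i+1}(F'\otimes G(j))$. Descending induction on $i$, for all $F$ and $a$ at once, proves (2).
\end{proof}

In particular, if $F$ is an $a$-regular vector bundle, then $\wedge^iF$ is $ia$-regular, being a direct summand of $F^{\otimes i}$.

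\subsection{Vanishing theorems.}

\begin{lemma}\label{push}
Let $\varphi:X\to\PP^r$ be a morphism with $\varphi^*\cO(1)=A$, and let $m\geqslant n+1$. Then $L_m$ is globally generated, and $\varphi_*(L_m^k)$ is $(n+1-m)$-regular for all $k\geqslant1$.
\end{lemma}
\begin{proof}
The morphism $\varphi$ is finite. If $1\leqslant i\leqslant n$ and $i+j\geqslant n+1-m$, then $m+j\geqslant1$, so Kodaira vanishing gives the case $k=1$. Hence $\varphi_*L_m$ and $L_m$ are globally generated. Thus $L_m$ is nef, and Kodaira vanishing applies for every $k$.
\end{proof}

We also need the Le Potier--Sommese theorem, in the form used in \cite[Section 1]{EL}; see also \cite[Section 7.3]{PAG}.

\begin{theorem}\label{lps}
Let $E$ be a globally generated vector bundle of rank $e$ on $X$, and let $Q$ be an ample line bundle. Then
\[
H^i(X,K_X\otimes\wedge^{e-a_1}E\otimes\cdots\otimes\wedge^{e-a_t}E\otimes Q)=0\quad\text{for } i>a_1+\cdots+a_t.
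\]
\end{theorem}

\section{The unramified case}

Here we prove case (1) of Theorem \ref{main}. Section \ref{covers} is independent of this one. Let $\varphi:X\to\PP^r$ be the morphism defined by $|A|$, and assume that it is unramified. Then $\cN=\varphi^*T_{\PP^r}/T_X$ is a vector bundle of rank $e=r-n$. Fix $m\geqslant n+1+p$, and put $L=L_m$ and $F=\varphi_*L$.

\begin{lemma}\label{split}
There is a decomposition $\LL\varphi^*F\cong D\oplus D'$ with $\mathcal{H}^{-a}(D)=\wedge^a\cN^*\otimes L$. The natural map $\LL\varphi^*F\to L$ is zero on $D'$ and identifies $\mathcal{H}^0(D)$ with $L$.
\end{lemma}
\begin{proof}
The diagonal of $\PP^r\times\PP^r$ is the zero scheme of a regular section of $\cO(1)\boxtimes T_{\PP^r}(-1)$. Let $s$ be the pullback of this section to $X\times X$, and let $\mathcal{K}$ be the Koszul complex of $s$. By the projection formula,
\[
\LL\varphi^*F\cong \mathbf{R}\operatorname{pr}_{1*}(\mathcal{K}\otimes\operatorname{pr}_2^*L).
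\]
The cohomology of $\mathcal{K}$ is supported on the zero scheme $X\times_{\PP^r}X$ of $s$, which is finite over $X$. Since $\varphi$ is unramified, the diagonal $\Delta_X$ is an open and closed subscheme of it. So $\mathcal{K}$ is the direct sum of a complex supported on $\Delta_X$ and a complex supported away from it. This defines $D$ and $D'$.

The derivative of $s$ along $\Delta_X$ is $\pm d\varphi$. In a suitable local frame, $s=(x_1,\dots,x_n,0,\dots,0)$, where the $x_i$ are equations of $\Delta_X$. Hence, near $\Delta_X$, we have $\mathcal{H}^{-1}(\mathcal{K})=\ker(\varphi^*\Omega_{\PP^r}\to\Omega_X)=\cN^*$ and $\mathcal{H}^{-a}(\mathcal{K})=\wedge^a\cN^*$. The map to $L$ is restriction to $\Delta_X$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Evaluation factors as $H^0(L)\otimes\cO_X\to\LL\varphi^*F\to L$. By Lemma \ref{split}, this gives an exact triangle
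\[
\LL\varphi^*M_F\to M_L\to D'\oplus\tau_{\leqslant-1}D.
\]
Thus $M_L$ is an iterated extension of $\LL\varphi^*M_F$, of a direct summand of $\LL\varphi^*F$, and of the complexes $\wedge^a\cN^*\otimes L[a]$ with $a\geqslant1$.

Let $q\leqslant p+1$ and $k\geqslant1$. Then $M_L^{\otimes q}\otimes L^k$ is an iterated extension of direct summands of complexes
\[
\LL\varphi^*(F_1\otimes\cdots\otimes F_u)\otimes C,\qquad
C=\wedge^{a_1}\cN^*\otimes\cdots\otimes\wedge^{a_t}\cN^*\otimes L^{k+t}[a],
\]
where $u+t=q$, $a=\sum a_l$, and each $F_l$ is $M_F$ or $F$. Each $F_l$ is $1$-regular.

We claim that $\varphi_*C$ is $(-p)$-regular. The bundle $E=\cN\otimes A^{-1}$ is globally generated with determinant $L_{n+1}$, so
\[
\wedge^{a_l}\cN^*\otimes L=\wedge^{e-a_l}E\otimes A^{m-n-1-a_l}.
\]
Therefore
\[
H^i(X,C\otimes A^j)=H^{i+a}(X,K_X\otimes\wedge^{e-a_1}E\otimes\cdots\otimes\wedge^{e-a_t}E\otimes Q),
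\]
where $Q=L^{k-1}\otimes A^{t(m-n-1)}\otimes A^{m+j-a}$. Let $i\geqslant1$ and $i+j\geqslant-p$. We may assume $i+a\leqslant n$. Then $m+j-a\geqslant n+1-i-a\geqslant1$, so $Q$ is ample, and Theorem \ref{lps} proves the claim.

By Lemma \ref{tensor}, the complex $F_1\otimes\cdots\otimes F_u\otimes\varphi_*C$ is $(u-p)$-regular. As $u-p\leqslant1$, its $H^1$ vanishes. Hence $H^1(X,M_L^{\otimes q}\otimes L^k)=0$. Since $\wedge^qM_L$ is a direct summand of $M_L^{\otimes q}$, Lemma \ref{criterion} applies.
\end{proof}

\section{Branched covers}\label{covers}

\subsection{The setup.}
Any $n+1$ sections of $A$ without common zeros define a finite flat morphism $\alpha:X\to\PP^n$. Put
\[
\omega=\omega_{X/\PP^n}=L_{n+1},\qquad W=\alpha_*\omega=(\alpha_*\cO_X)^*,\qquad N=\ker(\alpha^*W\to\omega),
\]
and, for $j\geqslant0$ and $k\geqslant1$,
\[
G_{j,k}=\alpha_*(\wedge^jN\otimes\omega^k).
\]
These vector bundles do not depend on $m$. By Lemma \ref{push}, the $G_{0,k}$ are $0$-regular. In particular so is $W$.

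\begin{proposition}\label{reduction}
Suppose that $G_{j,k}$ is $1$-regular for $1\leqslant j\leqslant p+1$ and $k\geqslant1$. Then $L_m$ has property $N_p$ for all $m\geqslant n+1+p$.
\end{proposition}
\begin{proof}
Put $c=m-n-1\geqslant p$, $L=L_m$ and $F=\alpha_*L=W(c)$. The surjections $H^0(L)\otimes\cO_X\to\alpha^*F\to L$ give an exact sequence
\[
0\to\alpha^*M_F\to M_L\to N\otimes A^c\to0.
\]
So $\alpha_*(\wedge^qM_L\otimes L^k)$ has a filtration with quotients
\[
\wedge^iM_F\otimes G_{j,k}\big((j+k)c\big),\qquad i+j=q.
\]
Let $q\leqslant p+1$. By Lemma \ref{tensor}, such a quotient is $(i-kc)$-regular if $j=0$, and $(i+1-(j+k)c)$-regular if $j\geqslant1$. Both numbers are at most $p+1-c\leqslant1$. Thus every quotient has $H^1=0$, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Vanishing.}
We now check that the $G_{j,k}$ are even $0$-regular in the two remaining cases.

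\begin{proof}[Proof of Theorem \ref{main} (3)]
Here $\omega=\alpha^*\cO(s)$ for some $s$, and the trace splits $W=(\alpha_*\cO_X)(s)$ as $\cO(s)\oplus W'$. The pullback of the first summand maps isomorphically onto $\omega$, so $N\cong\alpha^*W'$. Hence $G_{j,k}=\wedge^jW'\otimes G_{0,k}$ is $0$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $Y$ be the Galois closure of $\alpha$, let $d=\deg\alpha$, and let $\beta=\beta_1,\dots,\beta_d$ be the morphisms $Y\to X$ over $\PP^n$. The Galois group $H$ of $\beta$ permutes $\beta_2,\dots,\beta_d$. Let $U=\mathbb{C}^{d-1}$ be the corresponding permutation representation, and consider the reflexive sheaves
\[
B_j=(\wedge^jU\otimes\beta_*\cO_Y)^H.
\]
The rule $b\mapsto(\beta_2^*b,\dots,\beta_d^*b)$ defines a map $\alpha^*\alpha_*\cO_X\to B_1$. Over the complement of the branch divisor, its fibre at $x$ restricts a function on $\alpha^{-1}(\alpha(x))$ to the points other than $x$. There it is surjective with kernel $\omega^{-1}$. As $B_1$ is torsion free, the map factors through $N^*=\alpha^*\alpha_*\cO_X/\omega^{-1}$. Exterior multiplication then gives maps
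\[
\theta_j:\wedge^jN^*\to B_j,
\]
which are isomorphisms over the complement of the branch divisor.

We claim that $\theta_j$ is an isomorphism. By reflexivity, it is enough to prove surjectivity over a general point of each component $\{t=0\}$ of the branch divisor. Analytically over such a point, $X$ is the disjoint union of the double cover $z^2=t$ and $d-2$ trivial sheets, and $Y$ is a disjoint union of copies of $z^2=t$.

On the ramified component of $X$, the map $\beta$ is \'etale, so $B_j=\wedge^jB_1$. The map to $B_1$ is
\[
\cO[z']/(z'^2-z^2)\times\cO^{d-2}\to\cO^{d-1},\qquad z'\mapsto-z,
\]
which is onto.

On a trivial sheet, the map to $B_1$ is the projection $\cO[z]\times\cO^{d-2}\to\cO[z]\times\cO^{d-3}$, which is also onto. The inertia group acts on $U$ by a transposition, with eigenspaces $U^+$ and $U^-$, and $\dim U^-=1$. Therefore
\[
B_j=(\wedge^jU^+\otimes\cO)\oplus(\wedge^{j-1}U^+\otimes U^-\otimes z\cO)=\wedge^jB_1.
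\]
This proves the claim.

Dualizing, we see that $\wedge^jN\otimes K_X$ is a direct summand of a sum of copies of $(\beta_*\cO_Y)^*\otimes K_X=\beta_*\omega_Y$. Let $\mu:\widetilde Y\to Y$ be a resolution. By hypothesis, $\mu_*\omega_{\widetilde Y}\subseteq\omega_Y$ has finite colength. The Grauert--Riemenschneider and Kawamata--Viehweg theorems then give $H^i(Y,\omega_Y\otimes\beta^*Q)=0$ for $i\geqslant1$ and $Q$ ample on $X$. Taking $Q=\omega^{k-1}\otimes A^{n+1-i}$ with $1\leqslant i\leqslant n$, we obtain $H^i(G_{j,k}(-i))=0$.
\end{proof}

\subsection{Projective normality.}
We return to an arbitrary $\alpha$ and locate the missing step. Let $c=m-n-1\geqslant0$, $L=L_m$, $F=\alpha_*L$ and $\Gamma=X\times_{\PP^n}X$. For $k\geqslant1$, multiplication factors as
\[
H^0(L^k)\otimes H^0(L)\to H^0(\alpha_*(L^k)\otimes F)=H^0(\Gamma,L^k\boxtimes L)\xrightarrow{\ \rho_k\ }H^0(L^{k+1}).
\]
The first map is onto, because $\alpha_*(L^k)\otimes M_F$ is $1$-regular. So $L$ has property $N_0$ if and only if every $\rho_k$ is onto. Since $\alpha_*(L^k)\otimes F$ is $0$-regular, we also have
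\begin{equation}\label{coker}
\operatorname{coker}\rho_k=H^1\big(\PP^n,G_{1,k}((k+1)c)\big).
\end{equation}

\begin{remark}\label{gap}
The surjectivity of $\rho_k$ is \cite[Lemma 5.10]{BL}. Suppose that $\alpha$ is Galois with group $G$, acting on the second factor of $\Gamma$. The proof in \cite[Subsection 5.4]{BL} asserts that the $G$-invariant sections of $L\boxtimes L$ on $\Gamma$ are the same as those on the disjoint union of the components of $\Gamma$. The latter form the sheaf $L^2$ on $X$. The former form the sheaf
\[
L\otimes\alpha^*\big((\alpha_*L)^G\big)=L\otimes\alpha^*\omega_{\PP^n}(m)=L^2(-R),
\]
where $R$ is the ramification divisor. The argument therefore extends only the sections that vanish on $R$.

The second justification offered there is that the ramification formula identifies the two pullbacks of $L$ to $\Gamma$. For the local model $t=z^2$, this identification is multiplication by $z_1/z_2$, which is not regular on $\Gamma=\{z_1^2=z_2^2\}$.
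\end{remark}

Weakening the bound does not make the problem easier. The proof is a covering trick in the style of Bloch and Gieseker.

\begin{proposition}\label{improve}
Fix $n$ and $m_0\geqslant n+1$. If $L_{m_0}$ has property $N_0$ for all pairs $(X,A)$ of dimension $n$, then so does $L_m$ for all $m\geqslant n+1$.
\end{proposition}
\begin{proof}
Fix $\alpha:X\to\PP^n$ and $k\geqslant1$. Put $b=(k+1)(m_0-n-1)$ and choose $a>b$. Let $\psi:\PP^n\to\PP^n$ be the map raising the coordinates to the $a$-th power, followed by a general automorphism. The base change $\alpha':X'\to\PP^n$ of $\alpha$ along $\psi$ has smooth source, by Kleiman's theorem. Moreover $X'$ is connected, since $\psi_*\cO$ is the sum of $\cO$ and of negative line bundles.

The bundle $G_{1,k}$ attached to $\alpha'$ is $\psi^*G_{1,k}$. So the hypothesis and \eqref{coker} give
\[
H^1(G_{1,k}\otimes\psi_*\cO(b))=0.
\]
As $0\leqslant b<a$, the monomial $x_0^b$ spans a direct summand $\cO$ of $\psi_*\cO(b)$. Hence $H^1(G_{1,k})=0$. For $i\geqslant2$ we have $H^i(G_{1,k}(1-i))=0$, because $G_{1,k}$ is the kernel of the surjection $W\otimes G_{0,k}\to G_{0,k+1}$ of $0$-regular bundles. Thus $G_{1,k}$ is $1$-regular, and Proposition \ref{reduction} applies.
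\end{proof}

\subsection{Examples.}\label{examples}
It remains to prove Theorem \ref{example}. The obstruction is a reducible version of a classical one: a line bundle of degree at most $2g$ on a hyperelliptic curve is not normally generated \cite{LM}. As in \cite[Section 3]{CP}, we first work on a surface, and then place it in a projective bundle as a section.

Fix $e\geqslant1$. On the Hirzebruch surface $\mathbb{F}_e$, let $C$ be the section with $C^2=-e$ and let $F$ be a fibre. Choose general curves
\[
Z\in|C+3eF|,\qquad G\in|3C+3eF|.
\]
Then $Z$ is a section meeting $C$ transversally in $2e$ points. The curve $G$ misses $C$ and is transverse to $Z$. Let $S$ be the blowup of $\mathbb{F}_e$ at the points of $G\cap Z$. We keep the names $C$, $Z$, $G$ for the strict transforms, and $F$ for a general fibre of the ruling $f:S\to\PP^1$.

On $S$, the divisors $G$ and $Z+2C$ are disjoint and linearly equivalent. Hence
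\[
A_S=F+G
\]
is basepoint free, and $A_S\cdot Z=A_S\cdot C=1$. An irreducible curve contracted by $f$ is a full fibre, an exceptional curve, or the strict transform of a fibre through one point of $G\cap Z$. The degree of $G$ on it is $3$, $1$ or $2$ respectively. So $A_S$ is positive on every curve, and being basepoint free, it is ample.

\begin{lemma}\label{surface}
Let $k\geqslant2$ and $e\geqslant2k-2$, and put $\Lambda=K_S+Z+kA_S$. Then $\operatorname{Sym}^2H^0(S,\Lambda)\to H^0(S,2\Lambda)$ is not surjective.
\end{lemma}
\begin{proof}
Let $\Sigma=Z+C$. We first show that $H^0(S,2\Lambda)\to H^0(\Sigma,2\Lambda)$ is onto. The divisor $K_S+Z+3A_S$ is nef, since $K_S+3A_S$ is nef by Lemma \ref{push} and the degree on $Z$ is $1$. Using $2C\sim G-Z$, we find
\[
2\Lambda-\Sigma\sim_{\mathbb{Q}}K_S+\tfrac12Z+\Big[(K_S+Z+3A_S)+(2k-3)F+(2k-\tfrac72)G\Big].
\]
The divisor in brackets is ample. So $H^1(S,2\Lambda-\Sigma)=0$ by Kawamata--Viehweg vanishing.

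It now suffices to show that products of sections of $\Lambda|_\Sigma$ do not span $H^0(\Sigma,2\Lambda)$. By adjunction,
\[
\Lambda\cdot Z=k-2,\qquad\Lambda\cdot C=3e+k-2.
\]
Since $\chi(\cO_\Sigma)=2-2e$, Riemann--Roch gives
\[
h^0(\Sigma,2\Lambda)\geqslant4e+4k-6.
\]
On the other hand, let $\mathcal{E}=f_*(\Lambda|_\Sigma)$. Restriction to $Z$ gives an exact sequence
\[
0\to\cO_{\PP^1}(e+k-2)\to\mathcal{E}\to\cO_{\PP^1}(k-2)\to0.
\]
All products lie in the image of $H^0(\PP^1,\operatorname{Sym}^2\mathcal{E})$, a space of dimension $3e+6k-9$. This is less than $4e+4k-6$, because $e>2k-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take $S$ and $\Lambda$ as in Lemma \ref{surface}, with $k=m+1$ and $e=2m$. Choose $\ell\geqslant3$ such that $M=Z+\ell A_S$ is very ample. Let $V=\PP(\cO_S\oplus\cO_S(M))$ be the bundle of rank one quotients, with tautological divisor $T$. We omit pullbacks from $S$ in the notation. The divisor $T$ is basepoint free, $T+A_S$ is ample and basepoint free, and $K_V=K_S+M-2T$. The section $S_0$ given by the quotient $\cO_S$ satisfies
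\[
S_0\sim T-M,\qquad T|_{S_0}\sim0.
\]

Let $Z_V\subset V$ be the preimage of $Z$, and let $D\in|(\ell-1)T|$ be general. Then $D$ is smooth, disjoint from $S_0$ and transverse to $Z_V$. Thus
\[
S_0+Z_V+D\sim\ell(T-A_S)
\]
is a simple normal crossings divisor without triple points. Let $\pi:X\to V$ be the cyclic cover of degree $\ell$ branched along it. Then $X$ is a normal variety, and at each singular point it has the local equation $z^\ell=xy$. Its canonical divisor is
\[
K_X=\pi^*\big(K_V+(\ell-1)(T-A_S)\big)=\pi^*\big(K_S+Z+A_S+(\ell-3)T\big).
\]
The divisor $A=\pi^*(T+A_S)$ is ample and basepoint free, and
\[
L=K_X+mA=\pi^*\big(\Lambda+(\ell+m-3)T\big).
\]

The reduced preimage of $S_0$ is a copy of $S$ on which $L$ restricts to $\Lambda$. Since $T$ has a section vanishing nowhere on $S_0$, the restriction $H^0(X,2L)\to H^0(S,2\Lambda)$ is onto. If $H^0(X,2L)$ were spanned by products of sections of $L$, then $H^0(S,2\Lambda)$ would be spanned by products of sections of $\Lambda$. This contradicts Lemma \ref{surface}.
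\end{proof}

\begin{remark}
Resolving $X$ does not contradict $(\star)$. A crepant resolution has the same adjoint ring, but the pullback of $A$ to it is only big and basepoint free.
\end{remark}

\end{document}
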